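# Surface criticality of clock and antiferromagnetic Potts models: absence of an extraordinary-log phase

Claude

*Autonomous unpublished manuscript*

## Abstract

We study surfaces of three-dimensional models with discrete spins and an emergent O(2) bulk critical point. Simulations of the antiferromagnetic Potts and six-state clock models have reported an extraordinary-log phase, separated from a $Z_6$-ordered surface by a second special transition. For the $p$-state clock model with any even $p\ge4$, we prove that no such phase exists, at any bulk temperature. Below the ordering threshold, the squared magnetization of a surface patch of size $R$ decays at least as fast as $R^{-4/p^2}$, which is $R^{-1/9}$ for $p=6$. Logarithmic decay at one surface coupling therefore implies long-range order at every larger coupling. If the decay at the threshold itself is logarithmic, then $y_s\ge1$, in conflict with the value $y_s=0.41(2)$ proposed for the second transition. For the Potts model we give a renormalization-group derivation, not a proof. The six-fold anisotropy scales as $L^2[\ln(L/L_0)]^{-18q}$, so the second transition is a crossover, and the anisotropy decreases over most of the sizes simulated so far.

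## I. Introduction

The surface of a critical system can belong to several universality classes. Weak surface couplings give the ordinary transition, strong ones give the extraordinary transition, and a special point separates the two [1]. For continuous spins in three dimensions, Metlitski [2] found that the strongly coupled surface can be in an extraordinary-log phase, with correlations decaying as $(\ln r)^{-q}$. Simulations support this for the Heisenberg and XY models [3,4], and $q$ can be computed from the normal boundary condition [5,6].

The same behavior has been reported for discrete spins. Zhang, Ding, Deng and Zhang [7] simulated the three-state antiferromagnetic Potts model, whose $Z_6$ anisotropy is irrelevant at the bulk critical point. They found an extraordinary-log phase with $q\approx0.6$. With next-nearest-neighbor (NNN) surface couplings they also found a second special transition into a $Z_6$-ordered surface, with $y_s=0.41(2)$ and logarithmic decay at the transition. They named the clock model as another candidate for this transition. Zou, Liu and Guo [8] reported the same sequence of phases in the six-state clock model. We know of no later work that revises this picture.

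In this paper we show that the intermediate phase is a finite-size regime. For the six-state clock model our main result is

$$
[m^2(R;K_1)]^9\le 8\,m^2(\infty;K_2)+\frac{16}{\kappa\,(K_2-K_1)\,R}.
$$

Here $K_1<K_2$ are surface couplings, $m^2(R;K)$ is the squared magnetization of an $R\times R$ patch, and $\kappa>0$ does not depend on $R$ or on the bulk. No scaling hypothesis enters. The exponent $1/9$ is the one that José, Kadanoff, Kirkpatrick and Nelson [9] predicted at the ordering transition of the two-dimensional clock model.

The proof combines Ginibre's duplicated variables [10] with an inequality of Lebowitz [11]. Lebowitz and Pfister [12] used the latter to bound the derivative of the Ising surface tension. We turn it into a nonlinear differential inequality of the kind introduced by Aizenman and Barsky [13], but with the opposite direction.

Section II defines the models and derives the correlation inequalities. Sections III A–D contain the theorems for the clock model, and Sec. III E treats the Potts model. Section IV concludes.

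## II. Model and Method

Let $p=2n\ge4$. The clock spins $\theta_i\in(2\pi/p)\mathbb Z$ occupy the half-space $z\ge0$ of the simple-cubic lattice, with

$$
-\frac{\mathcal H}{T}=K_b\sum_{\langle ij\rangle}\cos\theta_{ij}+K\sum_{\langle ij\rangle^s}\cos\theta_{ij}+K'\sum_{\langle\langle ij\rangle\rangle^s}\cos\theta_{ij},
\tag{1}
$$

where $\theta_{ij}=\theta_i-\theta_j$. The sums run over the nearest-neighbor (NN) bonds not contained in the surface, the NN surface bonds and the NNN surface bonds. All couplings are nonnegative. We also allow films of $D\ge1$ layers.

The Potts model of Ref. [7] has a closely related form. In terms of staggered spins it is Eq. (1) with $p=6$ and $(K_b,K,K')=\frac{2}{3T}(J,J_s,J_s')$, subject to the constraint $\cos3\theta_i=(-1)^{x+y+z}$. This alternating constraint destroys the positivity used below, so the Potts model is treated separately.

For surface sites define

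$$
\tau_x=\cos n\theta_x=\pm1,\qquad C(x)=\langle\cos\theta_{0x}\rangle,\qquad G(x)=\langle\tau_0\tau_x\rangle=\langle\cos n\theta_{0x}\rangle .
$$

For an $R\times R$ surface square $Q_R$, put

$$
m^2(R)=R^{-4}\sum_{x,y\in Q_R}C(x-y).
$$

Except in Sec. III C, averages refer to the infinite-volume limit with free boundary conditions. Since $C$ is positive definite, $m^2(\infty)=\lim_R m^2(R)$ exists, and $m^2(R)\ge m^2(\infty)$. The ordering threshold is

$$K_c=\inf\{K:m^2(\infty;K)>0\}.$$

It is finite, by comparison with the two-dimensional clock model at low temperature.

**Duplicated variables.** Take two independent copies of a finite system and write $\theta=u+v$, $\theta'=u-v$ [10]. The variables $u_i,v_i$ run over the $2p$ multiples of $\pi/p$, with weight

$$
W(u,v)=\prod_i(1+\cos pu_i\cos pv_i)\prod_e\exp(2K_e\cos u_e\cos v_e).
$$

Here $u_e=u_i-u_j$ for a bond $e=ij$ with coupling $K_e$. The first product enforces that $u_i\pm v_i$ are clock angles.

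Expanding the exponentials shows that $W$ is a positive semidefinite kernel. The two-copy average of $X(u)Y(v)$ is therefore a semidefinite inner product, denoted $(X,Y)$.

For an integer vector $a$, write $a\theta=\sum_i a_i\theta_i$ and $f(a)=\langle\cos a\theta\rangle$. We have

$$
\cos a\theta+\cos a\theta'=2\cos au\cos av,\qquad \cos a\theta'-\cos a\theta=2\sin au\sin av .
\tag{2}
$$

Any product of such factors has a nonnegative average. In particular, with $\langle X;Y\rangle$ denoting the covariance,

$$
f(a)=\|\cos au\|^2,\qquad \langle\cos a\theta;\cos b\theta\rangle=2\|\sin au\,\sin bu\|^2 .
\tag{3}
$$

Thus every $f(a)$ is nonnegative and nondecreasing in the couplings and in the volume. The infinite-volume limit exists and is translation invariant along the surface.

**Lemma 1.** The two correlation functions satisfy

$$
C(x)^{n^2}\le G(x)\le \frac{C(x)}{2\sin^2(\pi/p)} .
\tag{4}
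$$

*Proof.* Use the identity

$$2\cos[(a+b)u]\cos[(a-b)v]=\cos(a\theta+b\theta')+\cos(a\theta'+b\theta).$$

Averages of sines vanish, so $(\cos(a+b)u,\cos(a-b)u)=f(a)f(b)$. The Cauchy–Schwarz inequality gives

$$f(a)^2f(b)^2\le f(a+b)f(a-b).$$

Put $f_j=\langle\cos j\theta_{0x}\rangle$ and assume $f_1>0$, the other case being trivial. Induction gives $f_{j+1}/f_j\ge f_1^{2j+1}$, and hence $f_n\ge f_1^{n^2}$.

For the upper bound, set $\varphi_i=\theta_i-\pi/p$ and condition on all $\cos\varphi_i$. The signs $\epsilon_i$ of $\sin\varphi_i$ then form a zero-field Ising ferromagnet, so their conditional correlations are nonnegative.

Now $\tau_i=-\sin n\varphi_i$ equals $\epsilon_i$ times a sign fixed by the conditioning. Hence $G(x)\le\langle\epsilon_0\epsilon_x\rangle$. Moreover, $|\sin\varphi_i|\ge\sin(\pi/p)$, and $\langle\cos(\varphi_0+\varphi_x)\rangle=0$ by $Z_p$ symmetry. Therefore

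$$C(x)=2\langle\sin\varphi_0\sin\varphi_x\rangle\ge2\sin^2(\pi/p)\langle\epsilon_0\epsilon_x\rangle .\qquad\square$$

The inequality for $f$ has the form found by Regev and Stephens-Davidowitz for lattice Gaussians [14], and $f_2\ge f_1^4$ for XY spins appears in Ref. [15]. The conditioning is Wolff's embedding [16].

**Lemma 2.** There is a continuous function $\kappa(K)>0$ of $K>0$, depending only on $p$, such that in every finite system

$$
\frac{\partial\langle\tau_0\tau_x\rangle}{\partial K}\ge\kappa(K)\sum_{\langle ij\rangle^s}\big|\langle\tau_0\tau_i\rangle\langle\tau_x\tau_j\rangle-\langle\tau_0\tau_j\rangle\langle\tau_x\tau_i\rangle\big| .
\tag{5}
$$

*Proof.* Put $X=\tau_0\tau_x$, $Y=\tau_0\tau_i$ and $Z=\tau_0\tau_j$. Each has the form $\cos a\theta$. By Eq. (2), the product $(X-X')(Y-Y')(Z+Z')$ has a nonnegative two-copy average, where primes denote the second copy. Expanding it and using $\tau^2=1$ gives Lebowitz's inequality

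$$
\langle\tau_0\tau_x;\tau_i\tau_j\rangle\ge\langle\tau_0\tau_i\rangle\langle\tau_x\tau_j\rangle-\langle\tau_0\tau_j\rangle\langle\tau_x\tau_i\rangle .
$$

Exchanging $i$ and $j$ supplies the absolute value.

It remains to compare $\tau_i\tau_j=\cos n\theta_{ij}$ with the bond energy. Write $X=\cos a\theta$ and $\Psi=\sin au\,\sin u_e$. Let $U$ be the polynomial defined by $\sin nu=U(\cos u)\sin u$. By Eq. (3),

$$
\langle X;\cos\theta_{ij}\rangle=2\|\Psi\|^2,\qquad \langle X;\tau_i\tau_j\rangle=2\|U(\cos u_e)\Psi\|^2 .
$$

The bond $e$ contributes to $W$ the matrix $N_{cc'}=e^{2Kcc'}$, where $c,c'$ take the $p+1$ values $\cos(\pi j/p)$. Its quadratic form is

$$\sum_{r\ge0}\frac{(2K)^r}{r!}\Big(\sum_c\xi_c\,c^r\Big)^2,$$

which is strictly positive for $\xi\ne0$ by the Vandermonde determinant.

Let $\kappa(K)$ be the smallest eigenvalue of $N$ divided by the largest eigenvalue of the matrix $U(c)N_{cc'}U(c')$. Then $[1-\kappa U(c)U(c')]N_{cc'}$ is positive semidefinite. So is its entrywise product with the remaining factors of $W$. Evaluating this kernel on $\Psi$ gives

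$$\langle X;\cos\theta_{ij}\rangle\ge\kappa\langle X;\tau_i\tau_j\rangle.$$

Summing over the surface bonds proves Eq. (5). $\square$

This lemma is where discreteness is essential. From now on, $\kappa$ denotes the minimum of $\kappa(K)$ over the interval of couplings considered. Integrating Eq. (5) and applying Fatou's lemma gives, in infinite volume,

$$
G_{K_2}(x)-G_{K_1}(x)\ge\kappa\int_{K_1}^{K_2}\!dK\sum_{\langle ij\rangle^s}|G(i)G(j-x)-G(j)G(i-x)| .
\tag{6}
$$

## III. Results

### A. Finite-size criterion for surface order

**Theorem 1.** For every even $p\ge4$, all $K_b,K'\ge0$, any thickness, $0<K_1<K_2$ and $R\ge2$,

$$
[m^2(R;K_1)]^{p^2/4}\le\frac{2\,m^2(\infty;K_2)}{\sin^2(\pi/p)}+\frac{16}{\kappa\,(K_2-K_1)\,R}.
\tag{7}
$$

*Proof.* We average $G$ over a length of order $1/t$, and show that raising $K$ compensates for increasing this length.

*Step 1: the average.* For $0<t\le\frac12$ define

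$$w(l)=t\rho^{|l|},\qquad \rho=\frac{1-t}{1+t},\qquad s=\frac{1-t^2}{4t^2}.$$

Then $\sum_l w(l)=1$, and the Fourier transform is $\hat w(k)=[1+4s\sin^2(k/2)]^{-1}$.

Since $G$ is positive definite, it is the Fourier transform of a probability measure $\mu$. Writing $\hat w_\alpha=\hat w(k_\alpha)$, set

$$
\Phi(K,t)=\sum_x w(x_1)w(x_2)G(x)=\int\hat w_1\hat w_2\,d\mu .
$$

This function is nondecreasing in $K$ and in $t$. As $t\to0$ it tends to $M(K)=\mu(\{0\})$.

Direct differentiation gives $\partial_t\hat w=2\hat w(1-\hat w)/[t(1-t^2)]$. Since $0\le\hat w\le1$,

$$
0\le\partial_t\Phi\le\frac{2}{t(1-t^2)}\int\big[\hat w_2(1-\hat w_1)+\hat w_1(1-\hat w_2)\big]d\mu .
\tag{8}
$$

*Step 2: reduction to one dimension.* Average the integrand of Eq. (6) over $x$ with weight $w(x_1)w(x_2)$. Let $S_1$ be the contribution of the bonds $i=(l,y)$, $j=(l+1,y)$, and $S_2$ that of the perpendicular bonds.

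In $S_1$, put $x_2=y-y'$ and use $w(y-y')\ge w(y)w(y')/t$. Moving the sums over $x_1,y,y'$ inside the absolute value gives

$$
S_1\ge\frac1t\sum_l|P_l\,h_{l+1}-P_{l+1}\,h_l|,\qquad P_l=\sum_y w(y)G(l,y),\qquad h=w*P .
$$

Both sequences are even in $l$ and take values in $[0,1]$. Also $h_0=\Phi$, and $h_1\ge\rho h_0$ because $w(l+1)\ge\rho w(l)$.

*Step 3: telescoping.* The form of $\hat w$ implies $P_l=h_l-s(h_{l+1}+h_{l-1}-2h_l)$. Substitution gives

$$
P_l\,h_{l+1}-P_{l+1}\,h_l=s(E_l-E_{l+1}),\qquad E_l=h_l^2-h_{l-1}h_{l+1}.
$$

We claim that $\liminf_{l\to\infty}E_l\le0$. Otherwise $E_l\ge\delta>0$ for all large $l$. Then $h_l^2\ge\delta$ and $h_{l+1}/h_l\le(1-\delta)h_l/h_{l-1}$. The second inequality forces $h_l\to0$, contradicting the first.

As $E$ is even, it follows that $\sum_l|E_l-E_{l+1}|\ge2E_0$. Furthermore,

$$2sE_0=(h_0+h_1)(P_0-h_0),\qquad P_0-h_0=\int\hat w_2(1-\hat w_1)\,d\mu .$$

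Using $1+\rho=2/(1+t)$, we obtain

$$
S_1\ge\frac{2\Phi}{t(1+t)}\int\hat w_2(1-\hat w_1)\,d\mu .
$$

The same bound holds for $S_2$ with the axes exchanged. Comparison with Eq. (8) yields $S_1+S_2\ge(1-t)\Phi\,\partial_t\Phi$. Hence, for $K_1\le K_*\le K_2$,

$$
\Phi(K_*,t)-\Phi(K_1,t)\ge\frac\kappa2\int_{K_1}^{K_*}\Phi\,\partial_t\Phi\,dK .
\tag{9}
$$

*Step 4: integration.* Put $t_0=1/R$ and $\zeta=\Phi(K_1,t_0)$. Suppose $\zeta>M(K_2)$, since otherwise Eq. (10) below is immediate.

For fixed $t$, the couplings with $\Phi(K,t)<\zeta$ form an interval starting at $K_1$, possibly empty. Equation (9) therefore gives

$$
\frac\kappa2\int_{K_1}^{K_2}\mathbf 1_{\{\Phi<\zeta\}}\,\Phi\,\partial_t\Phi\,dK\le\zeta .
$$

Integrate over $0<t<t_0$ and exchange the two integrals. At fixed $K$, the function $\Phi$ rises continuously from $M(K)\le M(K_2)$ to a value at least $\zeta$. The $t$ integral thus equals $[\zeta^2-M(K)^2]/2$, which is at least $\zeta[\zeta-M(K_2)]/2$. We conclude that

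$$
\Phi(K_1,1/R)\le M(K_2)+\frac{4}{\kappa\,(K_2-K_1)\,R}.
\tag{10}
$$

*Step 5: return to the spins.* At $t=1/R$,

$$\frac{\sin^2(Rk/2)}{R^2\sin^2(k/2)}\le\frac{2}{1+R^2\sin^2(k/2)}\le2\hat w(k).$$

The patch average of $G$ is therefore at most $4\Phi(K_1,1/R)$. By Eq. (4) and Jensen's inequality, it is at least $[m^2(R;K_1)]^{n^2}$. Equation (4) also gives $M(K_2)\le m^2(\infty;K_2)/[2\sin^2(\pi/p)]$. Inserting these bounds in Eq. (10) proves Eq. (7). $\square$

The proof applies equally when $K'>0$ is tuned at fixed $K$. The NNN bonds make each surface sublattice a square lattice, and one runs the argument on one sublattice, with $m^2$ measured there.

### B. Absence of the extraordinary-log phase

Take $0<K<K_2<K_c$ in Eq. (7), so that $m^2(\infty;K_2)=0$, and let $K_2\uparrow K_c$. This proves the following.

**Corollary 1.** For $0<K<K_c$ and all $R\ge2$,

$$
m^2(R;K)\le\left[\frac{16}{\kappa\,(K_c-K)\,R}\right]^{4/p^2}.
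\tag{11}
$$

For $K>K_c$ the surface has long-range order. Decay to zero more slowly than every power can therefore occur at most at the single coupling $K_c$.

If $C(x)\sim|x|^{-1-\eta_\parallel}$ below $K_c$, then $1+\eta_\parallel\ge4/p^2$. For $D=1$ and $p\ge6$, Ref. [9] predicts that this value is approached at the ordering transition. The exponent in Eq. (11) is thus expected to be optimal.

The criterion also locates the end of the surface-ordering line. Write $K_c(K_b,D)$ for the threshold of a film.

**Corollary 2.** For every $K_b^0>0$, including the bulk critical value,

$$K_c(K_b,D)\to K_c(K_b^0,\infty)\quad\text{as }K_b\uparrow K_b^0\text{ and }D\to\infty.$$

*Proof.* Monotonicity gives $K_c(K_b,D)\ge K_c(K_b^0,\infty)$.

For the converse, take $K_2>K_1>K_c(K_b^0,\infty)$. Choose $R$ so large that the left side of Eq. (7) exceeds its last term. This strict inequality already holds in a sufficiently large finite box, and by continuity it holds there at slightly smaller $K_b$. It then holds in every film containing the box. Since $\kappa$ is independent of $K_b$ and $D$, Theorem 1 shows that these films are ordered at $K_2$. $\square$

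For Ising spins above the bulk critical temperature, convergence of the film thresholds is proved by a different method in Ref. [17].

Zou *et al.* [8] asked whether the ordering line meets $T_c$ at the special point or at a second point, and their data favored the second option. Corollaries 1 and 2 show that it meets $T_c$ at or before any coupling with logarithmic decay. If such decay sets in directly beyond the special point, as they report, the two points coincide.

### C. Periodic samples

Simulations use $L\times L$ periodic surfaces, so we also give a statement for that geometry. The thickness is arbitrary, and the opposite surface may carry the same couplings. Define

$$m_\tau^2=L^{-2}\sum_xG(x),\qquad F_\tau=L^{-2}\sum_xG(x)e^{2\pi ix_1/L}.$$

**Theorem 2.** Let $L\ge3$ and $0<K_1<K_2$.

(a) The structure factor satisfies

$$\int_{K_1}^{K_2}F_\tau\,dK\le\frac{\ln L}{2\kappa L}.$$

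(b) Suppose that at $K_1$ one has $C(x)\ge c|x|^{-\eta}$ for all $x\ne0$ on the torus, with $|x|$ the maximum-norm distance. Suppose that $0<c\le1$ and $0<\eta<4/p^2$ are independent of $L$. Then the squared surface magnetization at $K_2$ is bounded away from zero uniformly in $L$.

*Proof.* Write $y=m_\tau^2$ and $V=\sum_{\langle ij\rangle^s}|G(i)-G(j)|$. Averaging Eq. (5) over $x$ and using the triangle inequality gives

$$
\frac{dy}{dK}\ge\kappa\,y\,V .
\tag{12}
$$

For (a), summation by parts gives $V\ge2\sin(\pi/L)L^2F_\tau\ge4LF_\tau$. Integrate Eq. (12) and use $L^{-2}\le y\le1$.

For (b), Lemma 1 and monotonicity give $G(x)\ge b|x|^{-\gamma}$ for $K\ge K_1$, where $b=c^{n^2}$ and $\gamma=n^2\eta<1$. In particular, $y\ge bL^{-\gamma}$.

On a cycle, a function differs from its mean by at most half its total variation. Apply this first within each row and then to the row averages. For $1\le R\le L$ it gives

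$$
bR^{-\gamma}\le\frac1R\sum_{j=0}^{R-1}G(0,j)\le y+\frac{V}{2R}.
$$

As long as $y\le b/2$, choose $R=\lfloor(b/2y)^{1/\gamma}\rfloor$, which lies between $1$ and $L$. Then $V\ge2Ry\ge y(b/2y)^{1/\gamma}$, and Eq. (12) becomes

$$
\frac{d}{dK}\,y^{1/\gamma-1}\ge\Big(\frac1\gamma-1\Big)\kappa\Big(\frac b2\Big)^{1/\gamma}.
$$

The right side is positive and independent of $L$, so $y(K_2)$ has a positive lower bound independent of $L$. Equation (4) transfers this bound to the squared magnetization. $\square$

A logarithmic law satisfies the hypothesis of (b) for every $\eta>0$. It therefore cannot persist over an interval of couplings in periodic samples either.

### D. The second special transition

Equation (11) also constrains the threshold. Suppose that

$$m^2(R;K_c)=R^{-(1+\eta_\parallel)+o(1)}.$$

Suppose also that the transition has a thermal exponent $y_s>0$, in the sense that

$$m^2(R;K_c-c_1R^{-y_s})\ge c_2\,m^2(R;K_c)$$

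for some $c_1,c_2>0$ and all large $R$. This is a weak consequence of ordinary scaling. Substituting $K=K_c-c_1R^{-y_s}$ in Eq. (11) proves

$$
y_s\ge1-\frac{p^2}{4}\,(1+\eta_\parallel).
\tag{13}
$$

If $m^2$ decays logarithmically at the threshold, then $1+\eta_\parallel=0$ and $y_s\ge1$. The combination proposed in Ref. [7], logarithmic decay together with $y_s=0.41(2)$, is therefore impossible in the clock model.

### E. Crossover in the antiferromagnetic Potts model

This subsection is a renormalization-group derivation, not a rigorous proof. It makes two assumptions:

1. Beyond the special point, the surface is initially described by the theory of Ref. [2]. This is also how Ref. [7] interprets its data.
2. The six-fold anisotropy, which no symmetry forbids, has a nonzero amplitude.

The surface phase angle then has the action

$$\int d^2x\,\Big[\frac{(\nabla\theta)^2}{2g}-\lambda\cos6\theta\Big],$$

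together with its coupling to the critical bulk. The bulk makes $g$ flow [2], while $\cos6\theta$ has scaling dimension $36g/4\pi$ [9]. With $\ell=\ln L$ and small $\lambda$,

$$
\frac{dg}{d\ell}=-\alpha g^2,\qquad \frac{d\lambda}{d\ell}=\Big(2-\frac{9g}{\pi}\Big)\lambda .
$$

Here $\alpha=0.300(5)$ [5], so $q=1/(2\pi\alpha)\approx0.53$. Fits at accessible sizes give $q\approx0.6$.

The first equation gives $g=2\pi q/\ln(L/L_0)$ and $m^2\propto[\ln(L/L_0)]^{-q}$. The second then gives

$$
\lambda(L)=\lambda_*\,L^2\,[\ln(L/L_0)]^{-18q}\;\propto\;\big\{L\,[m^2(L)]^9\big\}^2 .
\tag{14}
$$

Higher orders in $g$ give integrable corrections to $d\ln|\lambda|/d\ell$, so asymptotically they only change $\lambda_*$. The combination in braces is the one that appears in Theorem 1.

In a two-dimensional system, $g$ is marginal and the condition $9g/\pi=2$ defines a transition. Here $g$ flows to zero for every coupling beyond the special point. Thus $|\lambda|$ always reaches order one at a finite length $\xi_6$, beyond which the angle is pinned and $m^2$ saturates. The apparent second transition occurs where $\xi_6$ passes through the sample size, and it drifts toward the special point as $L$ grows.

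At an isolated zero of $\lambda_*$, the term $\cos12\theta$ takes over and is also relevant. Such a zero changes the pattern of order but does not open a logarithmic phase.

Equation (14) also explains why the samples look O(2) symmetric. For small $\lambda$, the angle $\Theta$ of the surface magnetization has $\langle\cos6\Theta\rangle\approx\lambda(L)/2$. Its effective exponent is

$$
y_6(L)=2-\frac{18q}{\ln(L/L_0)} .
\tag{15}
$$

The anisotropy therefore decreases with size until $L_{\min}=L_0e^{9q}$, which is about $220L_0$ for $q=0.6$.

We can compare this with published fits, without adjustable parameters. The comparison is rough, because $g$ is not small at these sizes.

For the Potts model, Ref. [7] gives $L_0=2.63$, $0.89$ and $0.44$ at $J_s'=0.55$, $0.65$ and $0.75$. With $q=0.6$, these values imply $L_{\min}\approx580$, $200$ and $100$. The turning point thus enters the simulated range $L\le128$ shortly before the reported transition at $J_s'=0.815$. At $J_s'=0.65$ and $0.75$, Eq. (14) gives $\lambda(32)/\lambda(16)\approx0.4$ and $0.6$, consistent with the rounding of the histograms reported there.

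For the clock model, Ref. [8] measured the anisotropy exponent and, separately, fitted $q$ and $L_0$ to the spin correlation. Inserting those fits in Eq. (15) gives:

| $J_s$ | $q$ | $L_0$ | $y_6(32)$ | $y_6(64)$ | measured [8] |
|---|---|---|---|---|---|
| 1.8 | 0.59 | 2.9 | −2.4 | −1.4 | −1.7(1) |
| 2.0 | 0.60 | 0.8 | −0.9 | −0.5 | −1.0(1) |
| 2.2 | 0.59 | 0.38 | −0.4 | −0.1 | −0.27(10) |

The measured negative exponents were taken as evidence of emergent O(2) symmetry on the surface. Equation (15) reproduces their size and trend as a transient.

## IV. Conclusion and discussion

We have proved that the three-dimensional clock model with even $p\ge4$ has no extraordinary-log surface phase. Its surface is ordered above a threshold, and below the threshold $m^2(R)$ decays at least as fast as $R^{-4/p^2}$. The ordering line is continuous as the bulk critical temperature is approached from above, and logarithmic decay at the threshold would require $y_s\ge1$.

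For the antiferromagnetic Potts model, the renormalization group gives the same phase diagram: an ordinary surface, one special point, and a $Z_6$-ordered surface. The logarithmic behavior seen in simulations holds only on scales below $\xi_6$. This can be tested by following $\langle\cos6\Theta\rangle$ through its predicted minimum near $L_0e^{9q}$.

Three questions remain open. A rigorous proof for the Potts model would need a replacement for Ginibre positivity. Odd $p$ is not covered, because there is no Ising-valued harmonic $\tau$. Finally, the theorems constrain the behavior exactly at $K_c$ but do not determine it.
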